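\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\hel}{\mathrm{hel}}
\newcommand{\ind}{\mathbf{1}}

\title{Certifying black-box selections with one calibration batch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scientist who picks candidates from a library wants to know how the chosen set will turn out: how many members will fail, and how diverse the successful ones will be. Model-free guarantees usually restrict how the set is chosen or which quantity is certified. We determine how much labeled data is needed to remove both restrictions. Consider $n$ calibration points and $m$ test points that are exchangeable, with labels in a fixed finite set, and any statistic that changes by at most $1/m$ when one test label changes. Its dependence on the covariates is arbitrary, so it may involve any selection algorithm, however unstable. We prove that all such statistics admit finite-sample prediction intervals of vanishing length if and only if $n\ge(1-o(1))m$. Above this threshold the intervals can cover $e^{o(m)}$ statistics simultaneously. One can therefore search a menu of black-box selections for the most diverse set of \emph{true} hits while controlling the false discovery rate. Below the threshold, even a simple diversity index cannot be certified. The proof gradually trades test labels for calibration labels and bounds the information lost along the way. The intervals are computationally expensive; for control of expected losses we give a polynomial-time procedure at any fixed ratio $n/m>1$.
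\end{abstract}

\section{Introduction}

\subsection{Motivation}
We ask what can be guaranteed about a selected set of candidates before any of them has been evaluated. In drug discovery, a campaign succeeds if it yields active compounds of many structural types. In hiring, it matters whether the recruits who go on to do well come from many backgrounds. In both cases the quantity of interest is a nonlinear function of outcomes that have not been observed.

Conformal selection \cite{JC} controls the false discovery rate (FDR) for candidates whose score passes a threshold. Nair, Jin, Yang and Cand\`es \cite{DACS} introduced diversity-aware conformal selection (DACS), which optimizes a diversity metric over the sets satisfying an e-value constraint. Two limitations remain. First, the guarantee relies on that constraint and does not extend to the output of an arbitrary optimizer. Second, DACS measures the diversity of the \emph{selected} candidates, and this may come entirely from false discoveries. A set of near-identical active compounds, padded with a few dissimilar inactive ones, looks diverse and has a small false discovery proportion.

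Ideally, a scientist could run any selection algorithm and then certify the performance metric of their choice. The generic way to do this is to cut the calibration data into mock test batches and rerun the algorithm on each. At miscoverage level $\beta$ this needs about $1/\beta$ batches \cite{LTD}. Moreover, the resulting interval reflects the algorithm's variation from batch to batch, which need not shrink as the batches grow. We show that one batch is enough, and that a fixed fraction of a batch is not.

\subsection{Setup}
Let $(X_i,Y_i)_{i=1}^{n+m}$ be exchangeable, with labels in a set $\cY$ of size $Q$. We observe all the covariates and the calibration labels $Y_1,\dots,Y_n$. Pretrained models and independent random seeds are treated as fixed.

\begin{definition}
A real statistic $f=f(X_1,\dots,X_{n+m};Y_{n+1},\dots,Y_{n+m})$ is \emph{label-Lipschitz} if, for every value of the covariates, changing one test label changes $f$ by at most $1/m$.
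\end{definition}

Only measurability is required in the covariates. In the following examples $\cY=\{0,1\}$, the set of \emph{hits} is $\cH=\{i\in[m]:Y_{n+i}=1\}$, and $\cR\subseteq[m]$ is computed from the covariates by any algorithm.

\begin{example}[False discoveries]
The statistic $|\cR\setminus\cH|/m$ is label-Lipschitz.
\end{example}

\begin{example}[Diversity of the true hits]\label{ex:div}
Let $\varphi\ge0$ be a covariate-dependent set function with $\varphi(\emptyset)=0$ that changes by at most one when a candidate is added. Then $\varphi(\cR\cap\cH)/m$ is label-Lipschitz. Examples include the number of distinct scaffolds, the size of the largest pairwise dissimilar subset, the size of the least-represented category, and $\log_2\det(I+\Sigma_S)$ for a kernel matrix $\Sigma$ with unit diagonal.
\end{example}

\begin{example}[Dominance]\label{ex:dom}
Given a family of structural features, let $\varphi^{\rm dom}(S)$ be $|S|$ minus the largest number of members of $S$ that share one feature. This is a special case of Example~\ref{ex:div}, and an analogue of the Berger--Parker index for overlapping categories.
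\end{example}

\subsection{Our contributions}
Our main result is that the realized value of every label-Lipschitz statistic can be predicted once the calibration set is slightly larger than the test set.

\begin{theorem}\label{thm:main}
For each $\varepsilon\in(0,1]$ and $Q\ge2$ there are $C,c>0$ with the following property. If $n\ge(1+\varepsilon)m$, $\beta\in(0,1)$ and $f$ is label-Lipschitz, then there is a randomized predictor $\hat f$, computed from the observed data, such that under every exchangeable law
\[
\bP\big(|f-\hat f|>\delta_m(\beta)\big)\le\beta,\qquad
\delta_m(\beta):=C\exp\Big\{-\Big(\log_+\frac{m}{\log(em/\beta)}\Big)^{c}\Big\}.
\]
In particular, $\delta_m(\beta)\to0$ whenever $\log(1/\beta)=o(m)$.
\end{theorem}

The sample size cannot be reduced by any constant factor, even when the data are i.i.d.\ and every candidate is selected.

\begin{theorem}\label{thm:lower}
For each $\varepsilon\in(0,1)$ there are $c>0$ and, for each $m$, a family of features and an i.i.d.\ law $P_0$ with binary labels such that the following holds. If $n\le(1-\varepsilon)m$, then any interval that covers $\varphi^{\rm dom}(\cH)/m$ with probability at least $1-\beta$ under all i.i.d.\ laws satisfies
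\[
P_0(\text{length}\ge c)\ge1-2\beta-o(1).
\]
\end{theorem}

\begin{corollary}\label{cor:threshold}
Fix $Q\ge2$ and $0<\beta<1/2$, and let $m\to\infty$ with $n/m\to\rho$. Every label-Lipschitz statistic has a distribution-free $(1-\beta)$-prediction interval of length at most $(1-\rho)_++o(1)$, uniformly in the statistic. Length $o(1)$ is achievable for all such statistics if and only if $\rho\ge1$.
\end{corollary}

Theorem~\ref{thm:main} rests on two ideas, developed in Section~\ref{sec:method}.
\begin{enumerate}
\item Exchangeability turns prediction into a finite game. It is then enough to show, for every prior on the labels, that two events which the test labels separate with a margin are also separated by the calibration labels.
\item The events may be tailored to the test set, so a test label can be more informative about them than a calibration label. We bound this advantage by an entropy argument, and integrate the bound along a path that hides test labels while revealing calibration labels.
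\end{enumerate}
Section~\ref{sec:select} applies the theorem to diverse selection, and Section~\ref{sec:comp} treats computation.

These results describe what is statistically possible. The rate $\delta_m$ is slower than any power of $m$, and we do not know whether a rate near $m^{-1/2}$ is attainable. We also do not have an efficient implementation of $\hat f$.

\subsection{Related work}

\paragraph{Conformal selection and diversity}
Besides DACS, interactive selection \cite{ACS} and similarity-aware scores \cite{SCIP} can promote diversity under finite-sample error control. Bai and Jin \cite{BJ} replace the false discovery indicator by a general loss attached to each candidate. Song, Jin and Cand\`es \cite{SJC} bound the realized false discovery proportion simultaneously over score thresholds. These guarantees concern averages of individual errors for particular families of selection rules.

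\paragraph{Black-box evaluation}
Luo and Barber \cite{LB} show that assumption-free tests of an algorithm's performance have high power only when the data set is many times larger than the sample on which the algorithm runs. Our setting differs in that the unrestricted dependence is on the covariates, which are observed for the test batch.

\paragraph{Information-theoretic tools}
Pinning arguments \cite{Mon} make the posterior law of the test labels nearly a product when $n/m\to\infty$; see also \cite{Aus} for decompositions into concentrated measures. When $n\asymp m$, however, the posterior can be uniform on an error-correcting code, and then it is far from concentrated. Our interpolation is in the spirit of threshold results for erasure decoding \cite{TZ}, with the added difficulty that the quantity to be decoded depends on the random set. Lemma~\ref{lem:key} is a Hellinger analogue of restricted isometry estimates. Its proof uses multiscale rounding as in \cite{HR}, together with a single entropy budget for all scales, a device due to Burstein, Iosevich and Krause \cite{BIK}.

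\paragraph{Batch predictive inference}
Prediction sets for the entire vector of test labels are studied in \cite{Vovk,GHRS}. The closest work to ours is that of Lee, Tchetgen Tchetgen and Dobriban \cite{LTD}, who pose the problem of distribution-free inference on a function of a test batch when $m$ is not small compared with $n$. There are three main differences.
\begin{enumerate}
\item \textbf{Targets:} Their method applies to coordinatewise monotone functions of sorted scalar scores. We allow arbitrary interactions between candidates, but require bounded differences in the labels.
\item \textbf{Guarantees:} We bound the length of the interval uniformly over all targets and distributions, and locate the sample size at which it can vanish.
\item \textbf{Cost:} For structured targets such as means and quantiles, their method is efficient and can be informative with $n<m$. Theorem~\ref{thm:lower} shows that this does not extend to general targets.
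\end{enumerate}

\section{Certifying an arbitrary selection}\label{sec:method}

\subsection{Reinterpreting prediction as a finite game}\label{sec:game}
We may assume $n=\lceil(1+\varepsilon)m\rceil$, by discarding surplus calibration points and conditioning on their covariates. Then $N:=n+m$ lies in $[2m,3m]$.

Draw an independent uniform $m$-subset $T$ of $[N]$. Form a list $(x_i,y_i)_{i\in[N]}$ by placing the test points at the positions in $T$ and the calibration points at the other positions, each group in its original order. For each value of $T$ the list is a fixed permutation of the data, so by exchangeability the list is independent of $T$. We condition on the list, leaving $T$ as the only source of randomness.

For an $m$-set $S$ and a labeling $y\in\cY^N$, let $f_S(y)$ be the value of $f$ when the positions in $S$ form the test set. These functions are known to us. Each depends only on $y_S$, and
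\[
|f_S(y)-f_S(y')|\le d_S(y,y')/m,\qquad d_S(y,y'):=\#\{i\in S:y_i\ne y_i'\}.
\]
We observe $T$ and $y_{T^c}$, and must predict $f_T(y)$.

An \emph{imputation rule} $g$ maps each pair $(S,y_{S^c})$ to an element of $\cY^S$. There are finitely many rules. Let $r^*$ be the smallest $r\ge0$ for which some rule satisfies
\begin{equation}\label{eq:game}
\max_{y\in\cY^N}\ \bP_S\big(|f_S(y)-f_S(g(S,y_{S^c}))|>r\big)\le\beta,
\end{equation}
where $S$ is a uniform $m$-set. Let $g^*$ be the first rule attaining $r^*$ in a fixed enumeration, and put $\hat f=f_T(g^*(T,y_{T^c}))$. By construction, $\hat f\pm r^*$ covers $f$ with probability at least $1-\beta$. Theorem~\ref{thm:main} follows once we show that $r^*\le\delta_m(\beta)$ for all covariates.

\begin{remark}[Exchangeability alone is not enough]
The conclusion fails, for every $n$, if $Q$ is unrestricted. Take $x_i=i$, draw an independent fair bit $b_S$ for every $m$-set $S$, and let $y_i$ list the bits $b_S$ with $S\ni i$. Let $f_S$ average the $S$-th entries of the labels in $S$. This statistic is label-Lipschitz, yet $f_T=b_T$ is independent of the observed data. Any proof must therefore use the limited information carried by one label.
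\end{remark}

\subsection{High-level idea: trading test labels for calibration labels}
Fix a prior $\nu$ on $\cY^N$. For events $A,B\subseteq\cY^N$ and a set $D\subseteq[N]$ of revealed labels, define the Bhattacharyya overlap
\[
Z(A,B;D):=\sum_{z\in\cY^D}\sqrt{\nu(A,\,y_D=z)\,\nu(B,\,y_D=z)}.
\]
It is small when $y_D$ distinguishes $A$ from $B$. By Cauchy--Schwarz it is at most one and is nonincreasing in $D$.

\begin{theorem}[Transfer of separation]\label{thm:transfer}
There is $C_1=C_1(\varepsilon,Q)\ge1$ such that the following holds. Let $\delta\in(0,1]$ and $\ell_0=3+\log(1/\delta)$. For each $m$-set $S$, let $A_S,B_S\subseteq\cY^N$ satisfy $d_S(y,y')\ge\delta m$ for all $y\in A_S$ and $y'\in B_S$. Then, for every prior $\nu$,
\[
\bE\,Z(A_T,B_T;T^c)\le6N^2\ell_0\exp\big(-\tfrac14Ne^{-\ell_0^{C_1}}\big).
\]
\end{theorem}

No relation is assumed between the events attached to different sets $S$. The overlap is exactly zero while fewer than $\delta m$ test labels are hidden. Starting there, we hide the remaining test labels and reveal calibration labels at a slightly faster rate. Suppose the current overlap is $e^{-u}$. We show that, up to a constant factor, the trade costs $u\log(N/u)$ in the exponent per unit of a suitable clock. The equation $u'=-u\log(N/u)$ does not reach zero in finite time, so for fixed $\delta$ the exponent stays proportional to $N$. The proof is in Appendix~\ref{app:transfer}.

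\subsection{Making selections whose hits are diverse}\label{sec:select}
Let $\cR_1,\dots,\cR_L$ be selection sets computed from the covariates by arbitrary algorithms. Let $\varphi$ be as in Example~\ref{ex:div}, and fix an FDR level $\alpha\in(0,1)$ and $\beta\in(0,\alpha)$. The statistics
\[
U_j=\frac{\varphi(\cR_j\cap\cH)}m,\qquad V_j=\frac{|\cR_j\setminus\cH|-(\alpha-\beta)|\cR_j|}{m}
\]
are label-Lipschitz. Predict each at miscoverage level $\beta/(2L)$, and put $\delta=\delta_m(\beta/(2L))$. Let $\widehat\cR$ be the set with the largest $\hat U_j$ among those with $\hat V_j\le-\delta$. If there is no such set, let $\widehat\cR=\emptyset$.

\begin{corollary}\label{cor:menu}
If $n\ge(1+\varepsilon)m$, then $\widehat\cR$ controls the FDR at level $\alpha$. With probability at least $1-\beta$, all $2L$ predictions are accurate to within $\delta$, and
\[
\varphi(\widehat\cR\cap\cH)/m\ \ge\ U_j-2\delta\quad\text{for every $j$ with }V_j\le-2\delta .
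\]
\end{corollary}
\begin{proof}
Simultaneous accuracy follows from a union bound. On that event, a nonempty output has $V_j\le0$, so its false discovery proportion is at most $\alpha-\beta$. The complementary event adds at most $\beta$ to the FDR. Every $j$ with $V_j\le-2\delta$ is eligible on the same event, which gives the last claim.
\end{proof}

The benchmark here is an oracle that picks from the menu \emph{after seeing the test labels}. The slack $\delta$ vanishes whenever $\log(L/\beta)=o(m)$.

\begin{remark}[Reusing the calibration labels]
Simultaneous accuracy also covers any algorithm that depends on the calibration labels through $o(m)$ bits. The exact version of DACS uses them only to choose two integers: the number of eligible top-scored test points, and the minimum size of the output. If ties are broken using covariates, its output lies in a menu of at most $(m+1)^2$ sets. The diversity of its true hits can therefore be certified from the same calibration data.
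\end{remark}

\begin{remark}[Continuous outcomes]
Suppose that labels lie in $[0,1]$ and $|f(y)-f(y')|\le\|y-y'\|_1/m$. Rounding the labels to $Q$ levels changes $f$ by at most $1/Q$. Letting $Q$ grow slowly again gives intervals of vanishing length.
\end{remark}

\section{Computation: controlling expected losses in polynomial time}\label{sec:comp}
Solving \eqref{eq:game} is infeasible except in tiny problems. Guarantees such as FDR control, however, concern only an expected loss, and for these it suffices to estimate a conditional mean of $f$.

Put $k=\lceil1/\varepsilon\rceil$ and form $\lfloor m/k\rfloor$ disjoint blocks, each containing $k$ test points and $k+1$ calibration points. Interleave each block independently at random, as in Section~\ref{sec:game}. Let $\mathcal G$ be the $\sigma$-algebra generated by the interleaved blocks and the leftover points, and put $\vartheta=\bE[f\mid\mathcal G]$.

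\begin{theorem}\label{thm:risk}
For each $\varepsilon,\delta\in(0,1]$ there are $C$ and $m_0$ such that the following holds for any label space. If $m\ge m_0$, $n\ge(1+\varepsilon)m$ and $f\in[0,1]$ is label-Lipschitz, then some estimator using at most $m^C$ arithmetic operations and black-box evaluations of $f$ satisfies $\bE(\hat\vartheta-\vartheta)^2\le\delta^2$ under every exchangeable law.
\end{theorem}

To use this, let $f$ be the loss of a proposed selection. Take $s\in(0,\alpha)$ and $\delta=s^{3/2}$, and release the selection only if $\hat\vartheta\le\alpha-2s$. Since $\bP(|\hat\vartheta-\vartheta|>s)\le s$,
\[
\bE[f\,\ind\{\text{release}\}]\le\bE[\vartheta\,\ind\{\vartheta\le\alpha-s\}]+s\le\alpha .
\]
The probability that $\vartheta\le\alpha-3s$ but the selection is withheld is at most $s$. The estimator, given in Appendix~\ref{app:risk}, is a higher-order relative of semi-supervised U-statistics \cite{KWBN}.

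\appendix
\section{Proofs of main results}
For distributions $q,q'$ on $\cY$, put $\hel^2(q,q')=1-\sum_v\sqrt{q(v)q'(v)}$. Then $\hel$ is a metric bounded by one, and $\KL(q\|q')\ge2\,\hel^2(q,q')$. For a law $\mu$ on $\cY^N$, write $\mu_i$ for its $i$-th marginal. Throughout, $a:=\varepsilon/6$, and constants implied by $\lesssim$ depend only on $\varepsilon$ and $Q$.

\subsection{The advantage of test labels over calibration labels}

\begin{lemma}\label{lem:key}
There is $C_0=C_0(\varepsilon,Q)$ with the following property. Fix a law $\pi$ on $\cY^N$, a set $U\subseteq[N]$ and $\gamma>0$. Let $E$ contain each element of $U$ independently with probability $\gamma/(1+\gamma)$, and let $H=U\setminus E$. Suppose that $\ell\ge1$, $\theta:=\gamma e^{a\ell}\le3/\varepsilon$ and $1\le u\le N$. Then with probability at least $1-e^{-u}$, all laws $\mu,\mu'$ with $\KL(\mu\|\pi)+\KL(\mu'\|\pi)\le u$ satisfy
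\[
\sum_{i\in E}\hel^2(\mu_i,\mu_i')\le\theta\sum_{i\in H}\hel^2(\mu_i,\mu_i')+C_0\,\frac u\ell\log\frac{eN\ell}{u}.
\]
\end{lemma}

\begin{proof}
Put $b=u/\ell$, $W=\log(eN/b)\ge1$, $\Lambda=\lceil W\rceil$ and $\delta_j=2^{-j}$. Then $N\delta_\Lambda^2\le b$. Choose $K=K(\varepsilon)\ge2$ so that $(1+\frac1K)(\frac{K+1}{K-1})^2\le e^{a/2}$.

\medskip\noindent\emph{Step 1: approximating a pair $(\mu,\mu')$.}
We maintain laws $(\sigma,\sigma')$, initially $(\pi,\pi)$, and write $d_i=\hel(\mu_i,\sigma_i)+\hel(\mu_i',\sigma_i')$. The procedure has stages $j=1,\dots,\Lambda$. Stage $j$ repeats the following correction as long as $\sum_{i\in U}d_i^2\,\ind\{d_i>\delta_j\}>b$.

Draw $i\in U$ with probability proportional to $d_i^2\,\ind\{d_i>\delta_j\}$. Each index has probability at most $4/b$. One of the two terms of $d_i$ exceeds $\delta_j/2$. We describe the update for the first term; the second is treated symmetrically. Let $J_j=4Q/\delta_j^2$, and let $\hat q$ be the normalization of the integer vector $(\lceil J_j\mu_i(v)\rceil)_{v\in\cY}$. Then $\hat q$ has the same support as $\mu_i$, and $\KL(\mu_i\|\hat q)\le\log(1+Q/J_j)\le\delta_j^2/4$. Replace $\sigma(y)$ by $\sigma(y)\hat q(y_i)/\sigma_i(y_i)$. This preserves $\mu\ll\sigma$ and lowers $\KL(\mu\|\sigma)$ by
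\[
\KL(\mu_i\|\sigma_i)-\KL(\mu_i\|\hat q)\ge\delta_j^2/2-\delta_j^2/4=\delta_j^2/4.
\]
The procedure therefore terminates. If $n_j$ is the number of corrections in stage $j$, then
\begin{equation}\label{eq:budget}
\sum_j n_j\delta_j^2\le4u .
\end{equation}

The \emph{record through stage $j$} lists, for each correction, the index, the law updated and the integer vector, and it marks the end of each stage. Together with $\pi$, it determines $(\sigma,\sigma')$ at the end of each of the first $j$ stages.

Define a reference law on records as follows. At each step, end the current stage with probability $1/2$. Otherwise choose uniformly an index, one of the two laws, and a vector in $\{0,\dots,J_\Lambda\}^{\cY}$. An undefined update leaves $(\sigma,\sigma')$ unchanged. This law does not involve $\mu$, $\mu'$ or $E$.

Let $\bar\bE$ denote expectation over the randomness of our procedure. Each correction adds at most $\log(16N(J_\Lambda+1)^Q/b)\lesssim W$ to the log-likelihood ratio against the reference law. Each end of a stage adds $\log2$. Hence the divergence $\mathcal K_j$ between the two laws of the record through stage $j$ satisfies
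\begin{equation}\label{eq:record}
\mathcal K_j\lesssim W\,\bar\bE(n_1+\dots+n_j)+j .
\end{equation}

\medskip\noindent\emph{Step 2: rounding the distances.}
Let $r_i=\hel(\mu_i,\mu_i')$. Let $r_i^j$ and $d_i^j$ be the values of $\hel(\sigma_i,\sigma_i')$ and $d_i$ at the end of stage $j$. Put
\[
e_i=\max_j(d_i^j-\delta_j)_++(K+1)\delta_\Lambda .
\]
Then $|r_i-r_i^j|\le\delta_j+e_i$. By the stopping rule, $\|e\|^2\le2\Lambda b+2(K+1)^2b\lesssim bW$, where $\|\cdot\|$ is the Euclidean norm on $U$.

Let $I_j$ be the set of $i\in U$ for which $j$ is the first stage with $r_i^j\ge K\delta_j$. Put $g_i=\min\{r_i^j,(2K+1)\delta_j\}$ for $i\in I_j$, and $g_i=0$ if $i$ lies in no $I_j$. The set $I_j$ and the values $(g_i)_{i\in I_j}$ depend only on the record through stage $j$. We claim that
\begin{equation}\label{eq:round}
|r_i-g_i|\le g_i/K+e_i .
\end{equation}
If $i$ lies in no $I_j$, then $r_i\le K\delta_\Lambda+d_i^\Lambda\le e_i$. If $i\in I_j$, then $r_i\le(2K+2)\delta_j+e_i$: this follows from stage $j-1$ when $j\ge2$, and from $r_i\le1$ when $j=1$. Combining it with $|r_i-r_i^j|\le\delta_j+e_i$ gives $|r_i-g_i|\le\delta_j+e_i$. Since $\delta_j\le g_i/K$, the claim follows.

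\medskip\noindent\emph{Step 3: one event for all pairs.}
Put $\theta_0=\theta e^{-a/2}$ and $\lambda=a\ell/(2+6/\varepsilon)$. Then $\lambda(1+\theta_0)\le a\ell/2\le\log(\theta_0/\gamma)$, and so
\[
\gamma(e^\lambda-1)\le\gamma\lambda e^\lambda\le\lambda\theta_0e^{-\lambda\theta_0}\le1-e^{-\lambda\theta_0}.
\]
Thus the independent variables $\xi_i=\ind\{i\in E\}-\theta_0\ind\{i\in H\}$ satisfy $\bE e^{\lambda\xi_i}\le1$. By convexity, $\bE e^{\lambda v\xi_i}\le1$ for all $v\in[0,1]$. Consequently, for each fixed record through stage $j$, the variable
\[
\Phi_j:=\sum_{i\in I_j}\frac{g_i^2}{(2K+1)^2\delta_j^2}\,\xi_i
\]
satisfies $\bE e^{\lambda\Phi_j}\le1$. Let $\Xi_j$ be the average of $e^{\lambda\Phi_j}$ under the reference law. By Markov's inequality, the event $\sum_j2^{-j}\Xi_j\le e^u$ has probability at least $1-e^{-u}$. This event does not involve $\mu$ or $\mu'$.

Fix $E$ in this event, and fix any admissible pair $(\mu,\mu')$. The Donsker--Varadhan inequality gives $\lambda\bar\bE\Phi_j\le\mathcal K_j+\log\Xi_j\le\mathcal K_j+u+j$. Write $\|\cdot\|_E$ and $\|\cdot\|_H$ for the norms restricted to $E$ and $H$. Multiplying by $(2K+1)^2\delta_j^2/\lambda$, summing over $j$ and using \eqref{eq:record}, we get
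\[
\bar\bE\big(\|g\|_E^2-\theta_0\|g\|_H^2\big)\lesssim\frac1\ell\Big(u+W\,\bar\bE\sum_j\delta_j^2(n_1+\dots+n_j)\Big)\lesssim bW .
\]
The last step uses $\sum_{j\ge k}\delta_j^2\le\frac43\delta_k^2$ and \eqref{eq:budget}.

Some run of the procedure attains this bound. For that run, \eqref{eq:round} and $\theta_0\le3/\varepsilon$ give
\[
\|r\|_E\le\big(1+\tfrac1K\big)\|g\|_E+\|e\|\le\frac{K+1}{K-1}\sqrt{\theta_0}\,\|r\|_H+O(\sqrt{bW}).
\]
Square both sides, using $(v+v')^2\le(1+\frac1K)v^2+(1+K)v'^2$. By the choice of $K$, we obtain $\|r\|_E^2\le\theta\|r\|_H^2+O(bW)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer}}\label{app:transfer}
Let $p=m/N$ and $t_0=\delta p/e^2$. For $t\in[t_0,p]$ define
\[
\ell(t)=\log\frac{ep}{t}\in[1,\ell_0],\qquad c(t)=\frac{te^{a\ell(t)}}{1-a},\qquad q(t)=1-p-c(t).
\]
Then $c'=e^{a\ell}$ and $c(p)\le p/(1-a)^2\le(1+\varepsilon/2)p$. Since $1-p\ge(1+\varepsilon)p$, we have $q\ge\varepsilon p/2$. It follows that $\theta(t):=te^{a\ell}/q\le2e^a/\varepsilon\le3/\varepsilon$.

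Assign each $i\in[N]$ independently to one of four states:
\begin{center}
\begin{tabular}{l|cccc}
state & hidden test & revealed test & revealed calibration & hidden calibration\\\hline
probability & $t$ & $p-t$ & $c(t)$ & $q(t)$
\end{tabular}
\end{center}
In this proof, $T$ is the set of test indices and $D$ is the set of revealed indices. The sets $E$ and $H$ consist of the hidden test and hidden calibration indices. Put $A_T=B_T=\emptyset$ when $|T|\ne m$, and let $F(t)=\bE\,Z(A_T,B_T;D)$.

\paragraph{Initial value}
The overlap is positive only if some $y\in A_T$ and $y'\in B_T$ agree on $D$, which forces $|E|\ge\delta m$. At $t=t_0$, the variable $|E|$ is binomial with mean $\delta m/e^2$. The Chernoff bound gives $F(t_0)\le e^{-\delta m}$.

\paragraph{Derivative}
Let $\Delta_i=Z(A_T,B_T;D)-Z(A_T,B_T;D\cup\{i\})$. Hiding or revealing an index does not change $T$, so differentiating the product measure gives
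\[
F'(t)=\frac1t\,\bE\sum_{i\in E}\Delta_i-\frac{c'(t)}{q(t)}\,\bE\sum_{i\in H}\Delta_i .
\]
Draw $y\sim\nu$ independently of the states. Let $\pi=\nu(\cdot\mid y_D)$ and $\zeta=\sqrt{\pi(A_T)\pi(B_T)}\le1$. When $\zeta>0$, put $\mu=\pi(\cdot\mid A_T)$ and $\mu'=\pi(\cdot\mid B_T)$. From the definition of $Z$, we have $F=\bE\zeta$ and $\Delta_i=\bE_y[\zeta\,\hel^2(\mu_i,\mu_i')]$. Therefore
\begin{equation}\label{eq:deriv}
tF'(t)=\bE\Big[\zeta\Big(\sum_{i\in E}\hel^2(\mu_i,\mu_i')-\theta\sum_{i\in H}\hel^2(\mu_i,\mu_i')\Big)\Big].
\end{equation}

Given $(D,y_D)$, the law $\pi$ is fixed, and the hidden indices belong to $E$ independently with odds $\gamma=t/q$. Moreover, $\KL(\mu\|\pi)+\KL(\mu'\|\pi)=2\log(1/\zeta)$. For any $u\in[1,N]$, Lemma~\ref{lem:key} thus bounds the inner bracket in \eqref{eq:deriv} on $\{\zeta\ge e^{-u/2}\}$, except on an event of probability at most $e^{-u}$. The bracket never exceeds $N$. Hence
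\begin{equation}\label{eq:ode}
tF'(t)\le C_0\,\frac u\ell\log\Big(\frac{eN\ell}u\Big)F(t)+2Ne^{-u/2}.
\end{equation}

\paragraph{Integration}
Put $C_1=8C_0+1$ and choose
\[
w(t)=\ell_0\big(\ell_0/\ell(t)\big)^{8C_0},\qquad u(t)=Ne^{-w(t)} .
\]
The function $u$ decreases from $u(t_0)=N\delta/e^3\le\delta m$ to $u(p)=Ne^{-\ell_0^{C_1}}$. We may assume $u(p)\ge1$, since otherwise the asserted bound exceeds one.

Because $w\ge\ell\ge1+\log\ell$, we have $\log(eN\ell/u)\le2w$. Also $tu'=-8C_0uw/\ell$. By \eqref{eq:ode}, the function $G=Fe^{u/4}$ therefore satisfies $tG'\le2N$. Since $G(t_0)\le1$ and $\log(p/t_0)\le\ell_0$, we conclude that
\[
F(p)\le3N\ell_0\,e^{-u(p)/4}.
\]
At $t=p$ we have $D\subseteq T^c$, so $Z(A_T,B_T;T^c)\le Z(A_T,B_T;D)$. Finally, $m=Np$ is a mode of $|T|$, so $\bP(|T|=m)\ge1/(N+1)\ge1/(2N)$. Conditioning on this event proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
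After subtracting $\min_yf_S(y)$, we may assume that each $f_S$ takes values in $[0,1]$. Fix $\delta\in(0,1]$. For integers $0\le k\le1/\delta$, the events
\[
A_S^k=\{f_S\le k\delta\},\qquad B_S^k=\{f_S\ge(k+1)\delta\}
\]
satisfy the hypothesis of Theorem~\ref{thm:transfer}.

Given a prior $\nu$, let $\pi=\nu(\cdot\mid y_{T^c})$, and impute labels that attain a median $\tilde f$ of $f_T$ under $\pi$. Suppose $\pi(f_T>\tilde f+2\delta)>0$, and take $k=\lceil\tilde f/\delta\rceil$. Then $k\le1/\delta$ and $\pi(A_T^k)\ge\frac12\ge\pi(B_T^k)$, so
\[
\pi(f_T>\tilde f+2\delta)\le\pi(B_T^k)\le\sqrt{\pi(A_T^k)\,\pi(B_T^k)} .
\]
The lower tail is bounded in the same way, with $k=\lfloor\tilde f/\delta\rfloor-1$. There are at most $2/\delta$ values of $k$. By Theorem~\ref{thm:transfer}, this rule errs by more than $2\delta$ under $\nu$ with probability at most
\[
\eta:=24N^2\ell_0\delta^{-1}\exp\big(-\tfrac14Ne^{-\ell_0^{C_1}}\big).
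\]

Since $\nu$ was arbitrary and the game is finite, von Neumann's minimax theorem gives a random rule with error probability at most $\eta$ for every $y$. For each input, choose an imputation attaining a median of this rule's predictions. Whenever the median errs by more than $2\delta$, the random rule does so with probability at least $1/2$. The resulting deterministic rule thus has error probability at most $2\eta$ for every $y$.

Let $M=m/\log(em/\beta)$. When $M$ exceeds a sufficiently large $M_0(\varepsilon,Q)$, we can choose $\delta\le1$ with $\ell_0^{C_1}=\frac12\log M$. Then $\ell_0/\delta\le M\le m$, and $2m\le N\le3m$ gives
\[
2\eta\le432\,m^3\Big(\frac\beta{em}\Big)^{\sqrt M/2}\le\beta .
\]
Hence $r^*\le2\delta=2e^3\exp\{-(\frac12\log M)^{1/C_1}\}$. When $M\le M_0$ we use the trivial bound $r^*\le1$. In both cases $r^*\le\delta_m(\beta)$, with $c=1/(2C_1)$ and $C$ large enough. \qed

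\subsection{Proof of Theorem~\ref{thm:lower}}
A procedure may ignore data, so assume $n=\lfloor(1-\varepsilon)m\rfloor$. Put $\kappa=\varepsilon/10$ and $d=\lfloor(1-\varepsilon/2)\kappa m\rfloor$. The covariates are uniform on $\mathbb F_2^d$. For each $s\ne0$, say that $x$ has feature $s$ if $\langle s,x\rangle=1$.

Under $P_0$, the label is Bernoulli$(\kappa)$ independently of $X$. Under $P_s$, it is Bernoulli$(2\kappa)$ if $X$ has feature $s$, and zero otherwise. Let $f=\varphi^{\rm dom}(\cH)/m$.

\paragraph{The statistic separates the laws}
Under $P_s$ all hits share feature $s$, so $f=0$. Choose $\eta\in(0,1/2)$ with binary entropy $\varepsilon/4$ bits. Under $P_0$, given $|\cH|$, the number of hits lacking any fixed feature is Binomial$(|\cH|,1/2)$. By a union bound,
\[
P_0\big(\varphi^{\rm dom}(\cH)\le\eta|\cH|\ \big|\ |\cH|\big)\le2^{\,d-(1-\varepsilon/4)|\cH|}.
\]
Since $|\cH|/(\kappa m)\to1$ in probability, $P_0(f\ge\eta\kappa/2)\to1$.

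\paragraph{The data do not}
Under all these laws, the test covariates are uniform and independent of the calibration data, and the calibration labels are i.i.d.\ Bernoulli$(\kappa)$. Condition on these labels, and let $h$ be the number of ones. Write $\chi_s(x)=(-1)^{\langle s,x\rangle}$. Under $P_s$, a calibration covariate has density $1-\chi_s$ if its label is one, and density $1+\frac\kappa{1-\kappa}\chi_s$ otherwise. The characters are orthonormal, so the conditional $\chi^2$-divergence of the uniform mixture of the $P_s$ from $P_0$ equals
\[
\frac{2^h\big(1+\frac{\kappa^2}{(1-\kappa)^2}\big)^{n-h}-1}{2^d-1}\le\frac{2^{\,h+2\kappa^2n}}{2^d-1}.
\]
With probability tending to one, $h+2\kappa^2n\le(1-4\varepsilon/5+o(1))\kappa m$, and the divergence then tends to zero. The laws of the observed data under $P_0$ and under the mixture are therefore at total variation distance $o(1)$.

A valid interval contains $0$ with probability at least $1-\beta$ under the mixture, and hence with probability at least $1-\beta-o(1)$ under $P_0$. It also contains $f$ with $P_0$-probability at least $1-\beta$. The claim follows with $c=\eta\kappa/2$. \qed

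\section{Auxiliary results and proofs}

\subsection{Proof of Corollary~\ref{cor:threshold}}
The upper bound is trivial if $\rho=0$. Otherwise fix $\varepsilon\in(0,1]$ and put $m'=\min\{m,\lfloor n/(1+\varepsilon)\rfloor\}$. Let $f'$ be the average of the minimum and the maximum of $f$ over the last $m-m'$ test labels. Then $|f-f'|\le(m-m')/(2m)$, and $f'$ is label-Lipschitz in the first $m'$ test labels.

Condition on the last $m-m'$ covariates and apply Theorem~\ref{thm:main} to $f'$. This gives an interval for $f$ of length $1-m'/m+2\delta_{m'}(\beta)$. Letting $\varepsilon\to0$ slowly proves the upper bound. The necessity of $\rho\ge1$ is Theorem~\ref{thm:lower}. \qed

\subsection{Proof of Theorem~\ref{thm:risk}}\label{app:risk}
Condition on $\mathcal G$. The test positions $\omega_b$ in the blocks are independent uniform $k$-subsets of $[2k+1]$. Let $\xi_b$ be i.i.d.\ Bernoulli$(\eta)$, with $\eta=\delta/4$. Let $G(\omega,\xi)$ be the value of $f$ for the split $\omega$, after substituting a fixed dummy label at the leftover test points and throughout each block with $\xi_b=1$. Changing one $\xi_b$ changes $G$ by at most $k/m$. This fact and the Efron--Stein inequality give
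\[
|\bE G-\vartheta|\le\eta+k/m,\qquad\bE\,\mathrm{Var}_\xi(G)\le k/m .
\]

Let $\Pi_b$ be the operator that averages over a uniform $\omega_b$. Let $K_b$ average over the $k$-sets disjoint from $\omega_b$. This is the random walk on a Kneser graph, with eigenvalues $(-1)^j(k+1-j)/(k+1)$ for $0\le j\le k$. Its norm on mean-zero functions is thus $\varrho=k/(k+1)$.

Polynomials are dense in $\ell^2(\{0,1,\dots\},\varrho^{2s})$, because the weight has exponential tails. By approximating the indicator of $0$, we find $P(s)=\sum_{j\le d}c_j\binom sj$ with $P(0)=1$ and $\sup_{s\ge1}|P(s)|\varrho^s\le\delta/4$. This polynomial depends only on $\varepsilon$ and $\delta$.

For a set $J$ of blocks, put $G_J(\omega)=\bE_\xi[G(\omega,\xi)\mid\xi_b=1\text{ for all }b\in J]$, and define
\[
\tilde\vartheta=\sum_{|J|\le d}c_{|J|}\Big[\prod_{b\in J}(K_b-\Pi_b)\prod_{b\notin J}K_b\ G_J\Big](\omega).
\]
This quantity is observable, since blocks in $J$ use only dummy labels and the other blocks use only calibration or dummy labels.

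Expand $G=\sum_{S,I}G^{S,I}(\omega)\chi_I(\xi)$. Here $\chi_I=\prod_{b\in I}(\xi_b-\eta)/\sqrt{\eta(1-\eta)}$, and $G^{S,I}$ lies in the Hoeffding component indexed by the set $S$ of blocks. On that component, the operator in brackets equals $\ind\{J\subseteq S\}K_S$, where $K_S=\prod_{b\in S}K_b$ preserves the component and has norm at most $\varrho^{|S|}$. Therefore
\[
\tilde\vartheta=\sum_S\sum_{I\subseteq S}w_{S,I}\,K_SG^{S,I},\qquad
w_{S,I}=\Big(\frac{1-\eta}\eta\Big)^{|I|/2}\sum_{I\subseteq J\subseteq S,\ |J|\le d}c_{|J|}.
\]

Since $w_{S,\emptyset}=P(|S|)$, the terms with $I=\emptyset$ sum to $\bE G$ up to an $L^2$ error of $\delta/4$. For the other terms, note that $\sum_Iw_{S,I}^2=O((1+|S|)^{3d})$, with constants depending only on $\varepsilon$ and $\delta$. By orthogonality in $S$ and Cauchy--Schwarz in $I$, their sum has squared norm at most
\[
O(1)\,\sup_{s\ge0}(1+s)^{3d}\varrho^{2s}\sum_{S,\ I\ne\emptyset}\|G^{S,I}\|^2=O\big(\bE\,\mathrm{Var}_\xi(G)\big)=O(1/m).
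\]
Thus $\|\tilde\vartheta-\vartheta\|\le3\delta/4$ for large $m$.

Finally, $\tilde\vartheta$ is a combination, with bounded coefficients, of $O(m^d)$ expectations of values of $f\in[0,1]$. Each expectation can be sampled directly. Monte Carlo with $m^{O(1)}$ evaluations therefore yields $\hat\vartheta$ with $\|\hat\vartheta-\tilde\vartheta\|\le\delta/4$. \qed

\end{document}
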